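# Knuth's parking problem for caravans: necessary and sufficient conditions for a scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravans with i.i.d. sizes park on a large circle. Bertoin and Miermont proved that, shortly before the circle is full, the block sizes converge in finite-dimensional distributions to an eternal additive coalescent, if the size law has finite variance or a pure power tail of index $\alpha\in(1,2)$. We determine all size laws for which there is a limit in this regime. A nontrivial limit exists, even at a single observation time, if and only if the law is in the domain of attraction of a stable law of index $\alpha\in[1,2]$. The whole process then converges in the Skorokhod topology for the norm $\|\cdot\|_1$. The case $\alpha=1$ gives a further universality class, which contains laws of infinite mean. For every law with finite mean, we locate the critical window and show that all limit points are additive coalescents. We also compute the marginal laws of the limits, a problem left open by Bertoin and Miermont.

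## 1. Introduction

### 1.1. The model

Let $\ell,\ell_1,\ell_2,\dots$ be i.i.d. with values in $(0,\infty)$, and put
$$S_j=\sum_{i\le j}\ell_i,\qquad \sigma_j=\Big(\sum_{i\le j}\ell_i^2\Big)^{1/2}.$$
Caravans arrive one by one at independent uniform points of a circle of circumference $L$, independently of their sizes. Caravan $i$ fills the first $\ell_i$ units of free space clockwise from its arrival point. The circle is full at time $T=\min\{i:S_i\ge L\}$, and the excess of the last caravan is discarded.

A *block* is a connected component of the occupied set. Let $\Lambda_L(i)$ be the ranked sequence of block lengths after $i$ arrivals, divided by $L$. It belongs to
$$\mathcal S=\Big\{x_1\ge x_2\ge\dots\ge0:\ \sum_j x_j\le1\Big\}.$$
Unless stated otherwise, $\mathcal S$ carries the distance $\|\cdot\|_\infty$, for which it is compact. Write $\mathbf 0=(0,0,\dots)$, $\mathbf 1=(1,0,\dots)$ and $Q(x)=\sum_jx_j^2$. Set $\Lambda_L(i)=\mathbf 0$ for $i\le0$. Unspecified limits are taken as $L\to\infty$.

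### 1.2. Previous results

In the additive coalescent, masses $x$ and $y$ merge at rate $x+y$ [12]. Its eternal versions were classified by Aldous and Pitman [1, 2] and constructed from bridges by Bertoin [4].

Chassaing and Louchard [10] connected the parking of unit cars with the standard additive coalescent. Bertoin and Miermont [6, Theorem 1] treated caravans. They assume either $\mathbb E\ell^2<\infty$ (and set $\alpha=2$), or $\mathbb P(\ell>x)\sim cx^{-\alpha}$ with $1<\alpha<2$. They prove that $\Lambda_L(T-\lfloor tL^{1/\alpha}\rfloor)$ converges in finite-dimensional distributions to a time-changed eternal additive coalescent. They remark, without proof, that the power-tail assumption can be relaxed to the corresponding domain of attraction. In [6, §6.2] they ask for the marginal laws of the limit when $\alpha<2$, and compute one moment.

Bansaye [3] studied a Poisson version on the line. Marckert and Varin [14] showed that the law of the process of block lengths is the same for a large class of parking rules. Berzunza Ojeda, Holmgren and Janson [7] obtained Skorokhod convergence for the additive coalescent itself and for fragmentations of random trees. To my knowledge, no converse to the theorem of [6] was known, and no limit theorem for $\alpha=1$.

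### 1.3. New results

Define
$$m(x)=\mathbb E[\ell\wedge x],\qquad V(x)=\tfrac12\mathbb E[(\ell\wedge x)^2],\qquad H(y)=(1+y)e^{-y},\qquad \psi(r)=1-\mathbb EH(r\ell).$$
We write $\ell\in\mathrm{DA}(\alpha)$ if $V$ is regularly varying at infinity with index $2-\alpha$. This is the classical domain-of-attraction condition [8, 13]. For $\alpha<2$ it means that $\mathbb P(\ell>x)$ is regularly varying with index $-\alpha$. The class $\mathrm{DA}(2)$ contains all laws of finite variance, including constants.

The function $\psi$ increases continuously from $0$ to $1$. The function $x/m(x)$ is continuous, nondecreasing and unbounded. For large $L$ we can therefore define $n,a,w$ by
$$n=\lceil L/m(L)\rceil,\qquad n\,\psi(1/a)=1,\qquad w=a/m(a).$$
All three tend to infinity.

We next define the limits. Let $Y$ be a bridge on $[0,1]$ with exchangeable increments, infinite variation and no negative jumps. Let $\mathcal E$ be its Vervaat transform, that is, $Y$ shifted cyclically to start from its minimum. As in [4, 6], let $F^Y(t)$ be the ranked lengths of the constancy intervals of
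$$x\mapsto\inf_{y\le x}\big(\mathcal E(y)-ty\big),\qquad 0\le x\le1 .$$

For $\alpha\in[1,2]$, let $\xi$ be the spectrally positive stable process with
$$\log \mathbb Ee^{-r\xi(1)}=\frac{r^\alpha-r}{\alpha-1}\quad(\alpha>1),\qquad \log\mathbb Ee^{-r\xi(1)}=r\log r\quad(\alpha=1).$$
Let $F_\alpha$ be the càdlàg version of $F^Y$ for the loop $Y(x)=\xi(x)-x\xi(1)$. For $\alpha>1$ this is the limit in [6], up to a linear change of time.

**Theorem 1.** *For an arbitrary law of $\ell$ on $(0,\infty)$, the following are equivalent.*

*(a) There are integers $k=k(L)\ge1$ such that, at time $N=(T-k)^+$, the occupied fraction $S_N/L$ tends to $1$ in probability, and $\Lambda_L(N)$ converges in law to a limit that is neither a.s. $\mathbf 0$ nor a.s. $\mathbf 1$.*

*(b) $\ell\in\mathrm{DA}(\alpha)$ for some $\alpha\in[1,2]$.*

*(c) For some $\alpha\in[1,2]$,*
$$\big(\Lambda_L(T-\lfloor tw\rfloor)\big)_{t\ge0}\ \Longrightarrow\ (F_\alpha(t))_{t\ge0}$$
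*in the Skorokhod $J_1$ topology on $D\big([0,\infty),(\mathcal S,\|\cdot\|_1)\big)$.*

*The index $\alpha$ is the same in (b) and (c).*

Here are some laws not covered by [6], with $\mu=\mathbb E\ell$.

| Size law | Window $w$ | Limit |
|---|---|---|
| $\mathbb P(\ell>x)\sim c/x^2$ | $\sim\sqrt{cL\log L/(2\mu^3)}$ | $F_2$ |
| $\mathbb P(\ell>x)\sim c/(x\log^2x)$ | $\sim cL/(\mu\log L)^2$ | $F_1$ |
| $\mathbb P(\ell>x)\sim c/x$, so $\mu=\infty$ | $\sim L/(c\log^2L)$ | $F_1$ |
| $\mathbb P(\ell=2^j)=2\cdot3^{-j}$ for $j\ge1$, so $\mu=4$ | no choice works | none |

Even without a limit, there is a well-defined critical window, and the dynamics in it are universal. In the next statement, additive coalescents are allowed to have total mass less than one; see Section 3.

**Theorem 2.** *Suppose that $m$ is slowly varying, as it is whenever $\mathbb E\ell<\infty$. Let $Z_L(s)=\Lambda_L(i(s))$, where $i(s)$ is the last $i\ge0$ with $L-S_i\ge\sigma_Te^{-s}$, or $0$ if there is none. Then $Z_L$ is tight in $D(\mathbb R,\mathcal S)$ as $L\to\infty$. Every limit point $Z$ is an eternal additive coalescent and satisfies*
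$$(1+e^{-s})^{-2}\le\mathbb EQ(Z(s))\le e^{2s},\qquad s\in\mathbb R .$$

Thus the transition from $\mathbf 0$ to $\mathbf 1$ occurs when the free length is of order $\sigma_T$. The hypothesis on $m$ is exactly the condition for the circle to be almost full before the last caravan arrives (Lemma 4.1(iii)). It fails for $\ell\in\mathrm{DA}(\alpha)$ with $\alpha<1$.

The third theorem answers the question of [6, §6.2]. Let $g_x$ be the density of $\xi(x)$.

**Theorem 3.** *Let $\alpha\in[1,2]$ and $t>0$. For $k\ge1$, the $k$-th factorial moment measure of the fragments of $F_\alpha(t)$ has density*
$$\rho_k(x_1,\dots,x_k)=\frac{t^k}{x_0x_1\cdots x_k}\int_{\mathbb R}g_{x_0}(cx_0-t)\prod_{i=1}^kg_{x_i}(cx_i)\,dc \tag{1}$$
*on the set where $x_1,\dots,x_k>0$ and $x_0:=1-x_1-\dots-x_k>0$. Hence the first $k$ fragments in size-biased order have density*
$$\rho_k(x_1,\dots,x_k)\prod_{i=1}^k \frac{x_i}{1-x_1-\dots-x_{i-1}},$$
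*which determines the law of $F_\alpha(t)$. In particular, a size-biased fragment of $F_1(t)$ has density*
$$\frac{t}{x(1-x)^2}\left[\pi^2+\Big(\log\frac{x}{1-x}-\frac{t}{1-x}\Big)^2\right]^{-1},\qquad0<x<1, \tag{2}$$
*and mean $1/(1+t)$.*

For $\alpha=2$, formula (1) reduces to the formula of Aldous and Pitman [1]. Miermont [16] treated the related fragmentations built from Lévy bridges, which differ from loops.

The main new tool is the exact identity of Lemma 2.3. It recovers a whole Laplace transform of the caravan sizes from the blocks at one time, and this gives the converse. For the direct part, we use a martingale problem in place of the path encoding of [6]. Apart from textbook results, the only external input is Theorem A, stated in Section 5.

## 2. Exact identities for fixed sizes

In this section the circle has length $1$, and the sizes $q_1,\dots,q_N>0$ are deterministic, with sum $1-\delta<1$. Write $q(B)=\sum_{i\in B}q_i$. After $i$ arrivals, let $\pi_i$ be the partition of $[i]=\{1,\dots,i\}$ according to blocks, and let $X_i\in\mathcal S$ be the ranked block lengths.

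The first two lemmas are essentially known (compare [4, 10, 12, 14]). We include short proofs.

**Lemma 2.1.** *(i) Collapse each block at time $N$ to a point, leaving a circle of length $\delta$. Given $(\pi_1,\dots,\pi_N)$, the positions of these points relative to any one of them are independent and uniform.*

*(ii) For every partition $\pi$ of $[N]$,*
$$\mathbb P(\pi_N=\pi)=\delta^{|\pi|-1}\prod_{B\in\pi}q(B)^{|B|-1}.$$

*(iii) Let $B_1,\dots,B_k$ be disjoint nonempty subsets of $[N]$, and let $B_0$ be the complement of their union. Put $x_i=q(B_i)$ for $i\ge1$ and $x_0=\delta+q(B_0)$. Then*
$$\mathbb P(B_1,\dots,B_k\in\pi_N)=\delta^k\prod_{i=0}^kx_i^{|B_i|-1}. \tag{3}$$

*Proof.* Almost surely each block starts at the arrival point of exactly one of its caravans. Fix the history $(\pi_i)$, and fix this caravan for each $B\in\pi_N$. Take as coordinates the starting points $y_B$ and the offsets from $y_B$ of the other arrival points in $B$. This change of variables preserves volume.

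Caravans in different final blocks never interact. So our event is the intersection of two kinds of conditions:

- for each $B$, a condition on its offsets alone;
- the condition that the arcs $[y_B,y_B+q(B)]$ are disjoint.

Hence $(y_B)$ is conditionally uniform among disjoint placements. Record one starting point, and the free length from that block to each of the others. This maps the disjoint placements onto $[0,1)\times(0,\delta)^{|\pi_N|-1}$, bijectively up to null sets and preserving volume. This proves (i).

Summing over histories gives $\mathbb P(\pi_N=\pi)=\delta^{|\pi|-1}\prod_{B\in\pi}v(B)$, where the volume $v(B)$ depends only on the sizes in $B$. Apply the same count to the caravans of $B$ alone, on a circle of length $\lambda>q(B)$:
$$\sum_{\pi\text{ partition of }B}\lambda\,(\lambda-q(B))^{|\pi|-1}\prod_{B'\in\pi}v(B')=\lambda^{|B|}.$$
Letting $\lambda\downarrow q(B)$ gives $v(B)=q(B)^{|B|-1}$, which proves (ii). The last display then becomes Hurwitz's identity
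$$\sum_{\pi\text{ partition of }B}\delta^{|\pi|}\prod_{B'\in\pi}q(B')^{|B'|-1}=\delta\,(\delta+q(B))^{|B|-1}, \tag{4}$$
valid for all $\delta>0$, and also for $B=\varnothing$. Summing (ii) over the partitions of $B_0$ gives (iii). ∎

**Lemma 2.2.** *Let $C$ be the additive coalescent started from the masses $p_i=q_i/(1-\delta)$. Then $X_N$ has the law of $(1-\delta)\,C(-\log\delta)$.*

*Proof.* We claim that the partition-valued coalescent is at time $s$ in a given partition $\pi$ with $k$ classes with probability
$$e^{-s(k-1)}(1-e^{-s})^{N-k}\prod_{B\in\pi}p(B)^{|B|-1}.$$
The total rate out of $\pi$ is $k-1$. The coefficient of $\delta^2$ in (4) gives
$$\sum_{\{B',B''\}}p(B)\,p(B')^{|B'|-1}p(B'')^{|B''|-1}=(|B|-1)\,p(B)^{|B|-1},$$
where the sum is over splittings of $B$ into two classes. Since $\sum_{B\in\pi}(|B|-1)=N-k$, the claimed expression solves the forward equations. It also has the correct initial value. At $e^{-s}=\delta$ it equals the probability in Lemma 2.1(ii). ∎

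Let $e_j$ denote the $j$-th elementary symmetric function. The next proof uses random mappings, as Pitman [17] does for identities of Hurwitz type.

**Lemma 2.3.** *For all real $z$,*
$$\mathbb E\sum_{j\ge2}j!\,e_j(X_N)\,z^{j-2}=\delta\sum_{k\ge2}k!\,e_k(q)\,(1+\delta z)^{k-2}. \tag{5}$$

*Proof.* The quantity $j!\,e_j(X_N)$ is the sum, over ordered $j$-tuples of distinct blocks, of the product of their lengths. By (3),
$$\delta^{1-j}\,\mathbb E[j!\,e_j(X_N)]=\sum_{B_0,\dots,B_j}\delta(\delta+q(B_0))^{|B_0|-1}\prod_{i=1}^jq(B_i)^{|B_i|}. \tag{6}$$

Let $\omega:[N]\to\{0\}\cup[N]$ be a random map with independent values, equal to $0$ with probability $\delta$ and to $i$ with probability $q_i$. Then $q(B)^{|B|}=\mathbb P(\omega(B)\subset B)$. By Cayley's weighted tree formula, $\delta(\delta+q(B_0))^{|B_0|-1}$ is the probability that $\omega$ maps $B_0$ into $B_0\cup\{0\}$ without cycles.

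These events, for $B_0,\dots,B_j$, are independent. They all occur exactly when $B_0$ is the set of points whose orbit reaches $0$ and each other $B_i$ is a union of basins of cycles. So (6) is the expected number of surjections from the set of cycles of $\omega$ onto $[j]$. If $K$ is the number of cycles, this is the $j$-th forward difference at $x=0$ of the polynomial $\mathbb Ex^K$.

Expand $x^K=(1+(x-1))^K$ as a sum over sets of cycles. This gives
$$\mathbb Ex^K=\sum_{B\subset[N]}\ \prod_{i\in B}q_i\sum_{\tau\in\mathrm{Sym}(B)}(x-1)^{\#\text{cycles}(\tau)}=\sum_{k\ge0}e_k(q)\,(x-1)^{(k)},$$
where $y^{(k)}=y(y+1)\cdots(y+k-1)$. The forward difference of $y^{(k)}$ is $k(y+1)^{(k-1)}$. Therefore, for $j\ge2$, (6) equals
$$\sum_{k\ge j}e_k(q)\frac{k!}{(k-j)!}(j-1)^{(k-j)}=\sum_{k\ge j}\binom{k-2}{j-2}k!\,e_k(q).$$
Multiply by $\delta^{j-1}z^{j-2}$ and sum over $j$. ∎

We now rewrite (5) in terms of continuous functions on $\mathcal S$. Given $x\in\mathcal S$, independently give each of $1,\dots,d$ the colour $j$ with probability $x_j$, and no colour with the remaining probability. Partition $[d]$ by colour, with uncoloured elements as singletons. For a function $f$ on partitions of $[d]$, let $\Phi_f(x)$ be the expectation of $f$ at this partition.

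By Kingman's paintbox correspondence, each $\Phi_f$ is continuous on $\mathcal S$ [5, §2.3]. These functions form an algebra, as one sees by using disjoint samples. The algebra contains the constants and the power sums $\sum_j x_j^d$ for $d\ge2$, so it is dense in $C(\mathcal S)$.

Let $\phi_j(x)$ be the probability that the partition of $[j]$ consists of singletons. For $0\le z<1$ put
$$W_z(x)=(1-z)\sum_{j\ge2}\phi_j(x)z^{j-2}.$$
This function is continuous with values in $[0,1]$, and $W_0=1-Q$.

For a finite family $y=(y_i)$ of positive numbers and $\lambda>0$, put
$$J_y(\lambda)=\int_0^\infty\lambda e^{-\lambda r}\prod_iH(ry_i)\,dr\in[0,1].$$
The product in the integrand is familiar from [9] and [6, §6.2]. Clearly $J_{cy}(c\lambda)=J_y(\lambda)$. With $\sigma=\|y\|_2$, we also have
$$|J_y(\lambda)-J_y(\lambda')|\le\Big|\log\frac\lambda{\lambda'}\Big|,\qquad\frac{\sigma^2}{(\sigma+\lambda)^2}\le1-J_y(\lambda)\le\frac{\sigma^2}{\lambda^2},\qquad J_y(\lambda)\le\frac{2\lambda}\sigma. \tag{7}$$
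The first bound holds because $|\lambda J_y'(\lambda)|\le\int_0^\infty|1-r|e^{-r}dr\le1$. For the second, the function $-u^{-2}\log H(u)=\int_0^1 v(1+uv)^{-1}dv$ decreases from $1/2$. Hence $1-r^2\sigma^2/2\le\prod_iH(ry_i)\le H(r\sigma)$, and we integrate. The third bound follows from the second.

**Corollary 2.4.** *For $0\le z<1$ there is a constant $C_z$, depending only on $z$, such that*
$$\big|\mathbb EW_z(X_N)-J_q((1-z)\delta)\big|\le C_z\delta .$$

*Proof.* We have $0\le\phi_j(X_N)-j!\,e_j(X_N)\le j\delta$. So $\mathbb EW_z(X_N)$ equals $1-z$ times (5), up to $O_z(\delta)$.

Put $M=1-\delta$, $v=1+\delta z$ and $\lambda=1/v-M=\delta(1-zM)/v$. Then
$$\sum_{k\ge0}k!\,e_k(q)v^k=\frac1v\int_0^\infty e^{-r/v}\prod_i(1+rq_i)\,dr=\frac{J_q(\lambda)}{\delta(1-zM)}.$$
Thus $1-z$ times (5) equals
$$\frac{1-z}{v^2(1-zM)}J_q(\lambda)-\frac{(1-z)\,\delta\,(1+vM)}{v^2}.$$
The first coefficient is $1+O_z(\delta)$, the second term is $O(\delta)$, and $\log\frac{\lambda}{(1-z)\delta}=O_z(\delta)$. Apply (7). ∎

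## 3. A martingale problem

For a function $f$ on partitions of $[d]$, define a function $Gf$ on partitions $\pi'$ of $[d+1]$ as follows. If $d+1$ is a singleton of $\pi'$, set $Gf(\pi')=0$. Otherwise let $\pi$ be the restriction of $\pi'$ to $[d]$, let $B\in\pi$ be the class joined by $d+1$, and set
$$Gf(\pi')=\sum_{B'\in\pi\setminus\{B\}}\big[f(\pi\text{ with }B,B'\text{ merged})-f(\pi)\big].$$
In the supremum norm, $\|Gf\|\le2d\|f\|$.

We call a càdlàg $\mathcal S$-valued process $Z$ an *additive coalescent* if
$$\Phi_f(Z(s))-\int_{s_0}^s\Phi_{Gf}(Z(u))\,du,\qquad s\ge s_0, \tag{8}$$
is a martingale for every $f$ and $s_0$. It is *eternal* if it is indexed by $\mathbb R$.

The usual additive coalescent with finitely many masses of sum $1$ has this property, since two classes of a sample merge at a rate equal to the sum of the masses of their clusters. Such configurations are dense in $\mathcal S$. The next lemma therefore shows that our definition gives the usual process, extended to $\mathcal S$ by continuity in the initial state.

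**Lemma 3.1.** *(i) The law of an additive coalescent on $[s_0,\infty)$ is determined by its initial law. In particular, an eternal one is determined by its one-dimensional marginals.*

*(ii) Let $Z_j$ be adapted càdlàg $\mathcal S$-valued processes on $\mathbb R$ or on a closed half-line. Suppose that, for each $f$ and each compact interval, the process (8) for $Z_j$ differs from a martingale by an error whose supremum norm tends to $0$ in expectation. Then $(Z_j)$ is tight, and every limit point is an additive coalescent without fixed discontinuities.*

*Proof.* (i) Iterating the expectation of (8) gives
$$\Big|\mathbb E\Phi_f(Z(s_0+s))-\sum_{j<k}\frac{s^j}{j!}\mathbb E\Phi_{G^jf}(Z(s_0))\Big|\le(2s)^k\binom{d+k-1}{k}\|f\|.$$
For $s<1/2$ the bound tends to $0$ as $k\to\infty$. So the initial law determines the marginals on $[s_0,s_0+1/2)$, and by iteration at all later times. Uniqueness in law follows from [11, Theorem 4.4.2].

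(ii) Take stopping times $\tau\le\tau'\le\tau+\eta$ in a compact interval, and write $\Phi=\Phi_f$. Use
$$\big(\Phi(Z_j(\tau'))-\Phi(Z_j(\tau))\big)^2=\big[\Phi^2(Z_j(\tau'))-\Phi^2(Z_j(\tau))\big]-2\Phi(Z_j(\tau))\big[\Phi(Z_j(\tau'))-\Phi(Z_j(\tau))\big].$$
Both $\Phi$ and $\Phi^2$ belong to our algebra. By optional stopping, the expectation is at most $C_f\eta+o(1)$. Aldous's criterion shows that $\Phi(Z_j)$ is tight. Since $\mathcal S$ is compact and the algebra is dense, $(Z_j)$ is tight [11, Theorem 3.9.1].

The same estimate shows that limit points are continuous in probability. The martingale property passes to the limit because $\Phi_f$ and $\Phi_{Gf}$ are bounded and continuous. ∎

**Lemma 3.2.** *In the setting of Section 2, let $i<N$ and $h=q_{i+1}/(1-q([i]))$. For $f$ on partitions of $[d]$,*
$$\big|\mathbb E[\Phi_f(X_{i+1})\mid\pi_1,\dots,\pi_i]-\Phi_f(X_i)-h\,\Phi_{Gf}(X_i)\big|\le3d^2h^2\|f\|.$$

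*Proof.* Throw $d$ independent uniform points on the circle, and use the arrival point of caravan $i+1$ as point number $d+1$. Group the points by blocks, with free points as singletons. At time $i$ this gives the colour partition of $[d+1]$ associated with $X_i$. At time $i+1$, the first $d$ points give the colour partition associated with $X_{i+1}$.

Condition on $\pi_1,\dots,\pi_i$ and on which block, if any, contains each point at time $i$. The probability of this allocation does not depend on the positions of the blocks. So, after collapsing the blocks, Lemma 2.1(i) shows that the classes lie at independent uniform positions relative to the class of $d+1$.

The new caravan covers a fraction $h$ of the collapsed circle, starting from that class. Hence each other class joins the class of $d+1$ independently with probability $h$.

Two or more classes join with probability at most $d^2h^2/2$. The probability that a given class is the only one to join is within $dh^2$ of $h$. If $d+1$ is a singleton, a single joining class leaves the partition of $[d]$ unchanged. The bound follows. ∎

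## 4. The critical window

Call a random index $N=N(L)$ *typical* if $N/n\to1$ in probability. Let $R=L-S_{T-1}$. Parts (i) and (iii) of the next lemma are classical facts on relative stability [8, §8.8].

**Lemma 4.1.** *(i) If $m$ is slowly varying, then $S_{\lfloor ux/m(x)\rfloor}/x\to u$ in probability as $x\to\infty$, locally uniformly in $u\ge0$.*

*(ii) Let $g>0$ be a deterministic function, possibly depending on $L$. If $N$ is typical, then $\sum_{i\le N}g(\ell_i)\big/\sum_{i\le n}g(\ell_i)\to1$ in probability.*

*(iii) $R/L\to0$ in probability if and only if $m$ is slowly varying.*

*Proof.* (i) We have $x\,\mathbb P(\ell>x)\le2(m(x)-m(x/2))=o(m(x))$. Also, for every $\varepsilon\in(0,1)$,
$$V(x)=\int_0^xy\,\mathbb P(\ell>y)\,dy\le\varepsilon x\,m(x)+x\,(m(x)-m(\varepsilon x)),$$
so $V(x)=o(xm(x))$. Truncate the summands at $x$ and apply Chebyshev's inequality. Local uniformity follows from monotonicity in $u$.

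(ii) Let $\Sigma_j=\sum_{i\le j}g(\ell_i)$ and $n_\pm=\lfloor(1\pm\varepsilon)n\rfloor$. By exchangeability,
$$\mathbb E[1-\Sigma_{n_-}/\Sigma_{n_+}]=1-n_-/n_+\le2\varepsilon+o(1).$$
With probability tending to one, both $n$ and $N$ lie in $[n_-,n_+]$. Apply Markov's inequality and let $\varepsilon\to0$.

(iii) If $m$ is slowly varying, (i) shows that $T$ is typical and that $\max_{i\le2n}\ell_i=o_P(L)$. Hence $R\le\ell_T=o_P(L)$.

Conversely, suppose that $R/L\to0$ in probability. Replace $L$ by an independent exponential variable of rate $\lambda$, so that $\lambda R\to0$ in probability as $\lambda\to0$. Summing over the value of $T$ shows that $R$ now has density proportional to $e^{-\lambda x}\mathbb P(\ell>x)$. Therefore, for $\varepsilon\in(0,1)$,
$$e^{-1}\,\frac{m(1/\lambda)-m(\varepsilon/\lambda)}{m(\varepsilon/\lambda)}\le\frac{\mathbb P(\lambda R>\varepsilon)}{\mathbb P(\lambda R\le\varepsilon)}\longrightarrow0 .\qquad∎$$

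Suppose that $m$ is slowly varying. By (i), an index $N$ is typical if and only if $S_N/L\to1$ in probability. Also $\sigma_n^2\le S_n\max_{i\le n}\ell_i=o_P(L^2)$. Together with (ii) for $g(x)=x^2$, this gives, for every typical $N$,
$$\sigma_n=o_P(L),\qquad\sigma_N/\sigma_n\to1\text{ in probability},\qquad\max_{N<i\le T}\ell_i=o_P(\sigma_n). \tag{9}$$
The last statement holds because the square of the maximum is at most $|\sigma_T^2-\sigma_N^2|$. Taking $N=T-1$ gives $R=o_P(\sigma_n)$.

The event $\{T=j\}$ is invariant under reversal of $\ell_1,\dots,\ell_{j-1}$. Hence, for every $k\ge1$,
$$S_{T-1}-S_{(T-k)^+}\ \overset{d}{=}\ S_{(k-1)\wedge(T-1)}. \tag{10}$$

**Proposition 4.2.** *Let $m$ be slowly varying. Let $\zeta=\zeta_L>0$ be a function of the sizes such that $\zeta/\sigma_n$ and $\sigma_n/\zeta$ are bounded in probability. Define $i(s)$ and $Z_L$ as in Theorem 2, with $\zeta$ in place of $\sigma_T$.*

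*Then each $i(s)$ is typical, and $(L-S_{i(s)})/\zeta\to e^{-s}$ in probability. The processes $Z_L$ are tight, and every limit point is an eternal additive coalescent without fixed discontinuities.*

*Proof.* For $0\le i<T$ put
$$s_i=\log\frac{\zeta}{L-S_i},\qquad h_i=\frac{\ell_{i+1}}{L-S_i},$$
and put $s_T=\infty$. Then $i(s)=i$ on $[s_i,s_{i+1})$.

Fix $A>0$. Since $\zeta=o_P(L)$, we have $s_0\le-A$ with probability tending to one. Moreover, $S_{i(s)+1}>L-\zeta e^{-s}$ and $i(s)<T$, so $i(s)$ is typical. By (9), on $\{s_0\le -A\}$,
$$h^*:=\max_{i(-A)\le i\le i(A)}h_i\le\frac{e^A}{\zeta}\max_{i(-A)<i\le T}\ell_i=o_P(1).$$
This gives $(L-S_{i(s)})/\zeta\to e^{-s}$ in probability for $|s|\le A$.

Choose $\varepsilon_L\to0$ so that the event $E_L=\{s_0\le-A,\ h^*\le\varepsilon_L\}$ has probability tending to one. Use the filtration generated by all the sizes and by $\pi_1,\dots,\pi_{i(s)}$. The event $E_L$ and the clock $i(\cdot)$ depend only on the sizes.

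On $E_L$, for $i(-A)\le i\le i(A)$, we have
$$s_{i+1}-s_i=-\log(1-h_i)=h_i+O(h_i^2),$$
and the sum of these $h_i$ is at most $2A+o(1)$. By Lemma 3.2, the compensator of $\Phi_f(\Lambda_L(i))$ between $i(-A)$ and $i(s)$ is therefore
$$\int_{-A}^s\Phi_{Gf}(Z_L(u))\,du+O(\varepsilon_L),$$
uniformly for $|s|\le A$. Multiply the corresponding martingale by the indicator of $E_L$. Since (8) is bounded on $[-A,A]$, Lemma 3.1(ii) applies. ∎

From now on, $J_N$ denotes $J_y$ for $y=(\ell_1,\dots,\ell_N)$.

**Proof of Theorem 2.** By (9), Proposition 4.2 applies with $\zeta=\sigma_T$. Let $N=i(s)$ and $D=L-S_N$. Then $D/L\to0$ and $D/\sigma_N\to e^{-s}$ in probability. Corollary 2.4 with $z=0$, applied conditionally on the sizes, gives
$$\mathbb EQ(Z_L(s))=1-\mathbb EJ_N(D)+o(1).$$
The two bounds follow from (7). ∎

## 5. Sufficiency

We use the following theorem of Aldous and Pitman [2], in the form given by Bertoin [4, Theorem 1].

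**Theorem A.** *Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\sum_{i\ge0}\theta_i^2=1$. Assume that $\theta_0>0$ or $\sum_i\theta_i=\infty$. Let*
$$Y(x)=\theta_0\beta(x)+\sum_{i\ge1}\theta_i\big(1_{\{U_i\le x\}}-x\big),$$
*where $\beta$ is a standard Brownian bridge and the $U_i$ are uniform on $[0,1]$, all independent.*

*Let $p^j$ be finite ranked probability vectors with $\varepsilon_j:=\|p^j\|_2\to0$ and $p_i^j/\varepsilon_j\to\theta_i$ for each $i\ge1$. Let $C^j$ be the additive coalescent started from $p^j$. Then $(C^j(s-\log\varepsilon_j))_s$ converges in finite-dimensional distributions to $(F^Y(e^{-s}))_{s\in\mathbb R}$. Each $F^Y(t)$ has total mass $1$ almost surely.*

By Lemma 3.1(ii), this convergence holds in $D(\mathbb R,\mathcal S)$, towards a version of the limit that is an eternal additive coalescent without fixed discontinuities. In particular, $s$ may be replaced by a sequence tending to $s$.

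For $\alpha<2$, the Lévy measure of $\xi$ has tail $x^{-\alpha}/\Gamma(2-\alpha)$. Let $\Delta_1\ge\Delta_2\ge\cdots$ be the jumps of $\xi$ on $[0,1]$, and put $\sigma_*^2=\sum_i\Delta_i^2$. Then $0<\sigma_*<\infty$, and $\sum_i\Delta_i=\infty$ because $\alpha\ge1$. For $\alpha=2$, put $\Delta_i=0$ and $\sigma_*^2=2$.

By the Lévy–Itô decomposition, given $\Delta$, the loop of $\xi$ is $\sigma_*Y$, with $Y$ as in Theorem A and $\theta_i=\Delta_i/\sigma_*$ for $i\ge1$. Thus $F_\alpha(t)=F^Y(t/\sigma_*)$. The martingale property (8) is preserved by time shifts and mixtures. So $(F_\alpha(e^{-s}))_s$ has a version $Z_\alpha$ that is an eternal additive coalescent.

Since $-H'(y)=ye^{-y}$, we have
$$\psi(r)=r^2\int_0^\infty e^{-rx}\,dV(x). \tag{11}$$
By Karamata's Tauberian theorem [8, Theorem 1.7.1], $\ell\in\mathrm{DA}(\alpha)$ if and only if $\psi$ is regularly varying at $0$ with index $\alpha$. In that case $\psi(r)\sim\Gamma(3-\alpha)\,r^2V(1/r)$.

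Assume now that $\ell\in\mathrm{DA}(\alpha)$ with $\alpha\in[1,2]$. Then $m$ is slowly varying. Indeed, the mean is finite if $\alpha>1$, and if $\alpha=1$ then $m$ is the integral of a regularly varying function of index $-1$.

**Lemma 5.1.** *Let $N$ be typical. Then $\sigma_N/a$ and the ranked sequence of the $\ell_i/a$, $i\le N$, converge jointly in law to $\sigma_*$ and $(\Delta_i)$, coordinatewise. In particular $a=o(L)$.*

*Proof.* By (9), it suffices to treat $N=n$. Indeed, the squares of the terms added or removed have sum $o_P(\sigma_n^2)$.

If $\alpha<2$, then $V(x)\sim x^2\mathbb P(\ell>x)/(2-\alpha)$. Hence
$$n\,\mathbb P(\ell>ax)\to\frac{x^{-\alpha}}{\Gamma(2-\alpha)},\qquad\frac{nV(\varepsilon a)}{a^2}\to\frac{\varepsilon^{2-\alpha}}{\Gamma(3-\alpha)}. \tag{12}$$
The first limit gives convergence of the point process of the $\ell_i/a$ to the Poisson process $(\Delta_i)$. The second shows that the terms below $\varepsilon$ contribute $O(\varepsilon^{2-\alpha})$ in expectation to $\sigma_n^2/a^2$. Joint convergence follows.

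If $\alpha=2$, then $\ell^2$ has a slowly varying truncated mean, and $n\,\mathbb E[\ell^2\wedge a^2]/a^2\to2$. Lemma 4.1(i), applied to $\ell^2$, gives $\sigma_n^2/a^2\to2$ and $\max_{i\le n}\ell_i/a\to0$ in probability.

Finally, $a=o(L)$ follows from (9) and $\sigma_*>0$. ∎

**Proposition 5.2.** *Let $N$ be typical, and let $D>0$ satisfy $D/a\to t>0$ in probability. Suppose that $(N,D,\ell_1,\ell_2,\dots)$ is independent of the arrival points. Park the first $N$ caravans on a circle of length $S_N+D$. Then the ranked block lengths, divided by $S_N+D$, converge in law to $F_\alpha(t)$. Moreover,*
$$1-\mathbb EQ(F_\alpha(t))=\int_0^\infty te^{-tr-r^\alpha}\,dr. \tag{13}$$

*Proof.* Put $\delta=D/(S_N+D)$, and let $p$ be the ranked vector of the $\ell_i/S_N$. By Lemma 2.2, the conditional law of the blocks is that of $(1-\delta)C(-\log\delta)$, with $C$ started from $p$. By Lemma 5.1 and Skorokhod's representation theorem, we may assume that almost surely
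$$\|p\|_2\to0,\qquad p_i/\|p\|_2\to\Delta_i/\sigma_*,\qquad\delta/\|p\|_2\to t/\sigma_* .$$
Theorem A gives convergence of the conditional laws, and the first claim follows by averaging.

Now take $N=n$ and $D=ta$. By Corollary 2.4, the left side of (13) is the limit of
$$\mathbb EJ_n(ta)=\int_0^\infty te^{-tr}(1-\psi(r/a))^n\,dr .$$
Since $n\psi(r/a)\to r^\alpha$, we obtain (13). ∎

For $1<\alpha<2$, formula (13) is the moment computed in [6].

**Proof of Theorem 1, (b)⇒(c).**

*Step 1: the free-space clock.* By Lemma 5.1, Proposition 4.2 applies with $\zeta=a$. By Proposition 5.2, every limit point of $Z_L$ has the one-dimensional marginals of $Z_\alpha$. By Lemma 3.1(i), $Z_L\Rightarrow Z_\alpha$ in $D(\mathbb R,\mathcal S)$.

*Step 2: the stronger norm.* Let $\tau_K(x)=1-x_1-\dots-x_K$. This function is continuous on $\mathcal S$. It is nonincreasing along $Z_L$, since blocks only grow and merge, and hence also along $Z_\alpha$. We have
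$$\|x-y\|_1\le K\|x-y\|_\infty+\tau_K(x)+\tau_K(y). \tag{14}$$

Realize the convergence of Step 1 almost surely, and fix $A>0$. Then
$$\sup_{s\ge-A}\tau_K(Z_L(s))=\tau_K(Z_L(-A))\longrightarrow\tau_K(Z_\alpha(-A)).$$
The right side tends to $0$ as $K\to\infty$, because $Z_\alpha(-A)$ has mass $1$. By (14), $Z_\alpha$ is càdlàg for $\|\cdot\|_1$, and the $J_1$ convergence on $[-A,A]$ holds for $\|\cdot\|_1$, with the same time changes.

Since $Z_\alpha$ has no fixed discontinuities, we may reverse time. The process $\widehat Z_L(v)=Z_L((-\log v)-)$ converges to $F_\alpha$ in the same sense on every compact subinterval of $(0,\infty)$.

*Step 3: the caravan clock.* Define $\gamma_L(k/w)=(L-S_{T-k+1})/a$ for $2\le k\le T+1$, and interpolate linearly. This function is continuous and strictly increasing. By construction,
$$\Lambda_L(T-\lfloor tw\rfloor)=\widehat Z_L(\gamma_L(t)),\qquad 2\le tw<T+1 .$$

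By Lemma 4.1(i), $S_{\lfloor tw\rfloor}/a\to t$ in probability, locally uniformly. Since $a=o(L)$, it follows that $T/w\to\infty$ in probability. Now (10) and $R=o_P(a)$ give $\gamma_L(t)\to t$ in probability. By monotonicity this holds locally uniformly on $(0,\infty)$. So the convergence in (c) holds on every interval $[t_0,t_1]\subset(0,\infty)$.

*Step 4: small times.* We have $\|x-\mathbf 1\|_1\le2\tau_1(x)$ and $\tau_1\le1-Q$. By monotonicity of $\tau_1$ and (13),
$$\limsup_{L\to\infty}\mathbb E\sup_{t\le t_0}\|\Lambda_L(T-\lfloor tw\rfloor)-\mathbf 1\|_1\le2\big(1-\mathbb EQ(F_\alpha(t_0))\big)\le2t_0\int_0^\infty e^{-r^\alpha}dr .$$
The same bound holds for $F_\alpha$. Letting $t_0\to0$ extends the convergence to $[0,\infty)$. ∎

**Proof of Theorem 1, (c)⇒(a).** The process $F_\alpha$ has no fixed discontinuities, so $\Lambda_L(T-\lfloor w\rfloor)\Rightarrow F_\alpha(1)$ for $\|\cdot\|_1$. The limit has mass $1$, so the occupied fraction tends to $1$ in probability. By (13), the limit is neither a.s. $\mathbf 0$ nor a.s. $\mathbf 1$. ∎

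Formula (13) also shows that the law of the process $F_\alpha$ determines $\alpha$. Hence the indices in (b) and (c) agree.

## 6. Necessity

**Proof of Theorem 1, (a)⇒(b).** Let $X$ be the limit in (a), and put $D=L-S_N$. The assumption on $X$ says exactly that
$$0<\mathbb EQ(X)<1. \tag{15}$$

*Step 1: applying the exact identity.* Since $R\le D=o_P(L)$, Lemma 4.1(iii) shows that $m$ is slowly varying. Hence $N$ is typical and (9) holds. Apply Corollary 2.4 conditionally on the sizes, with $z=1-u$. Since $W_z$ is bounded and continuous,
$$\mathbb EJ_N(uD)\longrightarrow\mathbb EW_{1-u}(X),\qquad0<u\le1. \tag{16}$$

*Step 2: $k\to\infty$.* Suppose that $k$ is bounded along a sequence of values of $L$ tending to infinity. Along it, $D\le k\max_{N<i\le T}\ell_i=o_P(\sigma_N)$. By (7), $J_N(D)\to0$ in probability. Then (16) with $u=1$ gives $\mathbb EQ(X)=1$, contrary to (15).

*Step 3: replacing $D$ by a deterministic number.* Choose $b=b(L)\to\infty$ with $b/m(b)=k$. Since $N$ is typical, $\mathbb P(T>k)\to1$. By (10) and Lemma 4.1(i), $(D-R)/b\to1$ in probability. Therefore
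$$D=b\,(1+o_P(1))+o_P(\sigma_N).$$

Fix $\eta>0$. On the event $\{b\ge\eta\sigma_N\}$ we have $D/b=1+o_P(1)$, so $J_N(uD)-J_N(ub)=o_P(1)$ by the first bound in (7). On the complement, $D\le2\eta\sigma_N$ outside an event of vanishing probability, and then both $J_N(uD)$ and $J_N(ub)$ are at most $4\eta$ by the last bound in (7). Since $\eta$ is arbitrary, we may replace $D$ by $b$ in (16).

*Step 4: replacing $N$ by $n$.* Fix $r>0$ and apply Lemma 4.1(ii) to $g(x)=-\log H(rx/b)$. Since $\sup_{y\ge0}|e^{-cy}-e^{-y}|\to0$ as $c\to1$, we get
$$\prod_{i\le N}H(r\ell_i/b)-\prod_{i\le n}H(r\ell_i/b)\longrightarrow0\quad\text{in probability}.$$
The second product has expectation $P_L(r)=(1-\psi(r/b))^n$. By dominated convergence, (16) becomes
$$\int_0^\infty ue^{-ur}P_L(r)\,dr\longrightarrow\mathbb EW_{1-u}(X),\qquad0<u\le1. \tag{17}$$

*Step 5: regular variation.* The functions $P_L$ are nonincreasing with values in $[0,1]$. By Helly's theorem, (17) and uniqueness of Laplace transforms, they converge to a nonincreasing function $P$ at all its continuity points. Since $\psi(r/b)\to0$, we have
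$$n\,\psi(r/b)\longrightarrow\chi(r):=-\log P(r)\in[0,\infty]$$
for all $r$ outside a countable set.

By (11) and monotonicity, $\psi(r)\le\psi(cr)\le c^2\psi(r)$ for $c\ge1$. So if $\chi$ is $0$ at one of these points, it is $0$ at all of them, and likewise for $\infty$. Both cases are excluded by (15) and (17) with $u=1$. Thus $0<\chi<\infty$.

The integer $n(L)$ takes every sufficiently large value. Choosing one $L$ for each value gives a sequence $b_n\to\infty$ such that $n\psi(r/b_n)$ has a finite positive limit on a dense set of $r$. By the sequential criterion for monotone functions [13, §VIII.8, Lemma 3], $\psi$ is regularly varying at $0$, with some index $\alpha$.

The inequality $\psi(cr)\le c^2\psi(r)$ gives $\alpha\le2$. Moreover,
$$\psi(r)\le\mathbb E[1-e^{-r\ell}]\le r\,m(1/r),$$
and $m$ is slowly varying, so $\alpha\ge1$. By (11) and Karamata's theorem, $\ell\in\mathrm{DA}(\alpha)$. ∎

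Step 5 is the classical route from a scaling limit to regular variation. Menon and Pego [15] use it for Smoluchowski's deterministic coagulation equation.

## 7. The law of the limit

**Proof of Theorem 3.**

*Step 1: reduction to the open simplex.* The running infimum that defines $F_\alpha(t)$ is continuous and nonconstant, and its constancy intervals have total length $1$. So there are infinitely many fragments, and any $k$ of them have sum less than $1$.

It therefore suffices to test (1) against a continuous function $f(x_1,\dots,x_k)$ supported where $x_0,\dots,x_k\ge\eta$, for some $\eta>0$. The function
$$\widetilde f(x)=\sum_{j_1,\dots,j_k\text{ distinct}}f(x_{j_1},\dots,x_{j_k})$$
is continuous on $\mathcal S$ and bounded by $\eta^{-k}\|f\|$.

*Step 2: choice of a size law.* We may use any $\ell\in\mathrm{DA}(\alpha)$. For $\alpha=2$, let $\ell$ have density $xe^{-x}$. For $\alpha<2$, add to this variable an independent variable with tail $x^{-\alpha}$ for $x\ge1$. Then $a^\alpha\asymp n$. The characteristic function $\varphi$ of $\ell$ satisfies, for some $\kappa>0$,
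$$|\varphi(u)|\le\frac1{1+u^2}\quad(u\in\mathbb R),\qquad1-\operatorname{Re}\varphi(u)\ge\kappa|u|^\alpha\quad(|u|\le1). \tag{18}$$
The second bound follows from the first if $\alpha=2$, or if $u$ is bounded away from $0$. For $\alpha<2$ and small $u$, use $1-\operatorname{Re}\varphi(u)\ge(1-\cos1)\,\mathbb P(1\le|u|\ell\le2)$.

*Step 3: an exact formula.* Take an independent Poisson$(n)$ number of caravans, with sizes $\ell_i/a$. Park them on a circle whose length is their total size plus $t$. Let $X^n$ be the normalized ranked block lengths. By Proposition 5.2,
$$\mathbb E\widetilde f(X^n)\to\mathbb E\widetilde f(F_\alpha(t)).$$

Let $\nu$ be $n$ times the law of $\ell/a$. Apply (3) and sum over the cardinalities $j_i=|B_i|$:
$$\mathbb E\widetilde f(X^n)=e^{-n}\sum_{j_0\ge0}\ \sum_{j_1,\dots,j_k\ge1}\int f(x_1,\dots,x_k)\Big(\frac tc\Big)^k\prod_{i=0}^k\frac{x_i^{j_i-1}\,\nu^{*j_i}(dy_i)}{j_i!}.$$
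Here $c=t+y_0+\dots+y_k$, $x_0=(t+y_0)/c$, and $x_i=y_i/c$ for $i\ge1$.

When $j_0=0$, the number $x_0$ is the free fraction of the circle, which tends to $0$ in probability. Since $f$ vanishes for $x_0<\eta$, these terms contribute $o(1)$.

For the other terms, let $g_x^n$ be the density of the measure $e^{-nx}\sum_{j\ge1}x^j\nu^{*j}/j!$. Since $\sum_{i=0}^kx_i=1$, we can write $e^{-n}=\prod_{i=0}^k e^{-nx_i}$. Also $dy_0\cdots dy_k=c^k\,dc\,dx_1\cdots dx_k$. Hence
$$\mathbb E\widetilde f(X^n)=\int\frac{t^kf(x_1,\dots,x_k)}{x_0\cdots x_k}\left[\int_{\mathbb R}g^n_{x_0}(cx_0-t)\prod_{i=1}^kg^n_{x_i}(cx_i)\,dc\right]dx_1\cdots dx_k+o(1). \tag{19}$$

*Step 4: passage to the limit.* There are constants $d_n$ such that the compound Poisson law with Lévy measure $\nu$, shifted by $-d_n$, converges to the law of $\xi(1)$. This follows from (12) if $\alpha<2$, and from the central limit theorem if $\alpha=2$.

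The Fourier transform of $g_x^n(\cdot+xd_n)$ is
$$e^{-iuxd_n}\big(e^{-nx(1-\varphi(u/a))}-e^{-nx}\big).$$
It converges pointwise to $\mathbb Ee^{iu\xi(x)}$. For $x\in[\eta,1]$, (18) gives the following bounds.

- On $|u|\le a$, the first term is bounded in modulus by $e^{-\kappa'\eta|u|^\alpha}$ for some $\kappa'>0$. The modulus of the second has integral at most $2ae^{-n\eta}\to0$.
- On $|u|>a$, the whole expression is bounded in modulus by $n|\varphi(u/a)|e^{-n\eta/2}$. The integral of this bound is at most $\pi na\,e^{-n\eta/2}\to0$.

By Fourier inversion, $g_x^n(\cdot+xd_n)\to g_x$ uniformly, for each $x$. These functions are also bounded uniformly in $n$ and $x\in[\eta,1]$. By Scheffé's lemma they converge in $L^1(\mathbb R)$ as well.

Substitute $c+d_n$ for $c$ in (19). The inner integral then converges to the integral in (1), and it is uniformly bounded on the support of $f$. Dominated convergence proves (1). The formula for the size-biased order follows because the total mass is $1$.

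*Step 5: the case $\alpha=1$.* The Laplace exponent shows that $\xi(x)\overset d=x\xi(1)+x\log x$. Thus $g_x(y)=x^{-1}g_1(y/x-\log x)$.

Also $|\mathbb Ee^{iu\xi(1)}|^2=e^{-\pi|u|}$. So the difference of two independent copies of $\xi(1)$ is Cauchy with scale $\pi$, which means that
$$\int_{\mathbb R} g_1(c-y)\,g_1(c-y')\,dc=\frac1{\pi^2+(y-y')^2}.$$
Take $y=\log x$ and $y'=\log(1-x)+t/(1-x)$. Then $x\rho_1(x)$ equals (2). The mean of a size-biased fragment is $\mathbb EQ(F_1(t))$, which is $1/(1+t)$ by (13). ∎

**Remark (other parking rules).** Marckert and Varin [14] prove that, for given sizes, the process of ranked block lengths has the same law for all their "valid continuous dispersion models", a class that includes clockwise parking. Theorems 1 and 2 concern only this process. They therefore hold for all these rules, for example when each caravan spreads in both directions.

## References

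1. D. Aldous, J. Pitman, The standard additive coalescent, *Ann. Probab.* 26 (1998), 1703–1726.
2. D. Aldous, J. Pitman, Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent, *Probab. Theory Related Fields* 118 (2000), 455–482.
3. V. Bansaye, On a model for the storage of files on a hardware: statistics at a fixed time and asymptotic regimes, *J. Probab. Stat.* (2009), Article 586751.
4. J. Bertoin, Eternal additive coalescents and certain bridges with exchangeable increments, *Ann. Probab.* 29 (2001), 344–360.
5. J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press, 2006.
6. J. Bertoin, G. Miermont, Asymptotics in Knuth's parking problem for caravans, *Random Structures Algorithms* 29 (2006), 38–55; arXiv:math/0502220.
7. G. Berzunza Ojeda, C. Holmgren, S. Janson, A tightness criterion for fragmentations, arXiv:2507.05102.
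8. N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
9. M. Camarri, J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, *Electron. J. Probab.* 5 (2000), no. 2.
10. P. Chassaing, G. Louchard, Phase transition for parking blocks, Brownian excursion and coalescence, *Random Structures Algorithms* 21 (2002), 76–119.
11. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
12. S. Evans, J. Pitman, Construction of Markovian coalescents, *Ann. Inst. H. Poincaré Probab. Statist.* 34 (1998), 339–383.
13. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
14. J.-F. Marckert, Z. Varin, Dispersion models on a circle: universal properties and asymptotic results, arXiv:2507.00737.
15. G. Menon, R. Pego, Approach to self-similarity in Smoluchowski's coagulation equations, *Comm. Pure Appl. Math.* 57 (2004), 1197–1232.
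16. G. Miermont, Ordered additive coalescent and fragmentations associated to Lévy processes with no positive jumps, *Electron. J. Probab.* 6 (2001), no. 14.
17. J. Pitman, Random mappings, forests, and subsets associated with Abel–Cayley–Hurwitz multinomial expansions, *Sém. Lothar. Combin.* 46 (2001).
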